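# Extension trees and the maximum length of orientable sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclic $k$-ary sequence is orientable of order $n$ if any $n$ consecutive symbols reveal both the position and the direction of reading. Its length is less than $k^n/2$, and the size of the unavoidable shortfall has been open since 1993. The known bounds place it between the orders $k^{n/2}$ and $nk^{n/2}$. We determine the shortfall, for every fixed $k$, up to an exponentially small relative error. In particular, the longest binary orientable sequence has length
$$2^{n-1}-\lfloor n/2\rfloor\,2^{\lceil n/2\rceil-1}+O(3^{n/4}).$$
Binary sequences of such length can be generated in $O(1)$-amortized time per bit. The upper bound comes from *extension trees*, which count substrings by growing them adaptively to the left or right. The method also applies to acyclic sequences and DNA sequences, and it gives the exact maximum for orders five and six over every odd alphabet.

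## 1 Introduction

Write $001011$ around a circle and read five consecutive bits, clockwise or counterclockwise. The twelve possible readings are all different. A cyclic sequence with this property for windows of length $n$ is an *orientable sequence* of order $n$. Such sequences were introduced for position sensing by Burns and Mitchell [4] and by Dai, Martin, Robshaw and Wild [6]. Let $M_k(n)$ denote their maximum length over $k$ symbols.

Each window also uses up its reversal, so $M_k(n)\le k^n/2$, and palindromes cannot be used at all. But palindromes are only part of the loss. The example above is optimal, and it leaves 20 of the 32 strings unused, although only 8 are palindromes. How many strings must be left unused in general?

Dai et al. [6] proved $L_n\le M_2(n)\le U_n$, where
$$L_n=2^{n-1}-\Theta(n2^{n/2})\qquad\text{and}\qquad U_n=2^{n-1}-\Theta(2^{n/2}).$$
Gabrić and Sawada [7] generated sequences of length $L_n$ in $O(1)$-amortized time per bit, using the concatenation trees of Sawada, Sears, Trautrim and Williams [17]. For larger alphabets, the upper bounds [2, 14] and the constructions [8, 15] leave the same factor of order $n$ in the second term. Mitchell [12] recently computed $M_2(n)$ for $n\le16$ by integer programming.

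We close this gap by improving both sides. For the upper bound, the unused strings form cycles that pass through every palindrome, and we show that these cycles need about $n/2$ symbols per palindrome. For the lower bound, we recover strings that the cycle-joining constructions discard. Those constructions omit every necklace class that is closed under reversal. However,
$$0\;001\;0\;100\;1\;001\;1\;100$$
is orientable of order 8, and it consists of one half of each of four such classes.

Define
$$Q_k(n)=\begin{cases}\lfloor n/2\rfloor\,k^{\lceil n/2\rceil}&k\text{ even},\\[2pt] \frac{n-1}{2}\left(k^{\lceil n/2\rceil}+k^{\lfloor n/2\rfloor}\right)&k\text{ odd},\end{cases}
\qquad
\mathcal E_k(n)=\begin{cases}3^{n/4}&k=2,\\ 6^{n/4}&k=3,5,\\ nk^{n/4}&\text{otherwise.}\end{cases}$$
In every case $\mathcal E_k(n)$ is exponentially smaller than $k^{n/2}$.

> **Main result:** For every fixed $k\ge2$,
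> $$M_k(n)=\tfrac12\left(k^n-Q_k(n)\right)+O(\mathcal E_k(n)).$$
> For $k=2$, an orientable sequence whose length is within $O(3^{n/4})$ of the maximum can be generated in $O(1)$-amortized time per bit using $O(n^2)$ space.

The formula is already accurate for small $n$. In the following table, $L_n$ and $U_n$ are taken from [7], and $M_2(n)$ from [12].

| $n$ | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|
| $L_n$ | 300 | 682 | 1530 | 3276 | 6916 | 14520 | 29808 |
| $M_2(n)$ | 426 | 860 | 1856 | 3728 | 7738 | 15504 | 31776 |
| $\frac12(2^n-Q_2(n))$ | 432 | 864 | 1856 | 3712 | 7744 | 15488 | 31744 |
| $U_n$ | 443 | 918 | 1908 | 3882 | 7905 | 15948 | 32192 |

The method has three further consequences.

1. The same formula holds for the acyclic orientable sequences of [4].
2. It determines $M_k(5)$ and $M_k(6)$ exactly for all odd $k$. For instance, $M_3(6)=309$, where the previous bounds were 303 and 315 [15].
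3. It gives the corresponding formula for DNA sequences of even order, where reverse complement takes the place of reversal.

We do not obtain an exact formula for general $n$. The error term is best possible for odd $k\ge7$ (Remark 10), but its true order for $k=2$ remains open.

**Outline.** Section 2 reduces the upper bound to a problem about covering palindromes. Section 3 defines and analyzes extension trees. Section 4 proves the main result, and Section 5 contains the three applications.

## 2 Preliminaries

Let $\Sigma=\{0,\dots,k-1\}$ and $n\ge4$. Implied constants depend only on $k$. The empty string is $\varepsilon$, and the reversal of $\alpha$ is $\alpha^R$. When $k$ is even, we split $\Sigma$ into pairs $\{x,\bar x\}$ and apply the bar to strings symbol by symbol.

A cyclic string is identified with its two-sided periodic extension, and its *windows* are its substrings of length $n$. For an integer $t$, the *reflection* $t$ is the map $i\mapsto t-i$. It *fixes* a sequence $z$ if $z_i=z_{t-i}$ for all $i$.

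The *necklace class* of $\alpha$ is its set of rotations. The string $\alpha$ is *symmetric* if this class contains $\alpha^R$, that is, if some reflection fixes its periodic extension. Otherwise it is *asymmetric*. A *bracelet* is a string that is lexicographically least among its rotations and their reversals.

The *de Bruijn graph* has vertex set $\Sigma^{n-1}$ and edge set $\Sigma^n$. Each edge leads from its prefix to its suffix, so closed walks correspond to cyclic strings. A set of edges is *balanced* if in-degree equals out-degree at every vertex. A balanced set splits into closed walks.

### 2.1 Cycle joining

Two closed walks with a common vertex can be joined there into one closed walk with the same edges. We use the following application of this operation.

**Theorem 1** ([6, 7] for $k=2$, [8] for $k\ge3$). *For $n\ge8$ there is an orientable sequence $U$ whose windows are exactly the rotations of the asymmetric bracelets of length $n$. For $k=2$, it can be generated in $O(1)$-amortized time per bit using $O(n^2)$ space.*

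Thus $U$ has no symmetric window, and it contains exactly one of $\alpha,\alpha^R$ for each asymmetric $\alpha\in\Sigma^n$.

The next lemma is a form of Euler's theorem for bidirected graphs; compare [11].

**Lemma 2.** *Let $\mathbf E\subseteq\Sigma^n$ be nonempty, balanced, closed under reversal, free of palindromes, and connected as an undirected graph. Suppose that every palindromic vertex has even out-degree in $\mathbf E$. Then there is an orientable sequence of length $|\mathbf E|/2$.*

*Proof.* Take a longest walk $W$ in $\mathbf E$ in which no two edges are equal or are reversals of each other. Suppose it runs from $u$ to $v$. Let $\mathbf W$ consist of its edges and their reversals. By maximality, all edges of $\mathbf E$ leaving $v$ lie in $\mathbf W$.

Suppose $u\ne v$. If $v\ne v^R$, then more edges of $\mathbf W$ enter $v$ than leave it, which contradicts the balance of $\mathbf E$. If $v=v^R$, then the out-degree of $v$ in $\mathbf W$ is the sum of its in-degree and out-degree in $W$. This sum is odd, again a contradiction.

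Hence $W$ is closed and may be started at any of its vertices. So no edge of $\mathbf E\setminus\mathbf W$ leaves a vertex of $W$. By balance and reversal, no such edge touches a vertex of $\mathbf W$. Connectivity gives $\mathbf W=\mathbf E$. ∎

### 2.2 Covers of palindromes

Three cases run through the paper. Each has a period $N$ and a set of *admissible* lengths.

| Case | Condition | $N$ | Admissible lengths |
|---|---|---|---|
| I | $k$ even, $n$ even | $n$ | even |
| II | $k$ even, $n$ odd | $n-1$ | odd |
| III | $k$ odd | $n-1$ | all |

A *mirror* is a palindrome of admissible length at least two. A *target* is a mirror of length $n$ or $n-1$. A reflection $t$ is *admissible* if the intervals it reverses have admissible length. This means that $t$ is odd in Case I, even in Case II, and arbitrary in Case III. Admissibility depends only on $t$ modulo $N$.

A *cover* is a finite list of cyclic strings in which every target occurs. Its length is the sum of their lengths. The parity argument in the next proof also underlies the earlier upper bounds [2, 6, 14].

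**Lemma 3.** *If there is an orientable sequence of length $L$, then there is a cover of length $k^n-2L$.*

*Proof.* Let $\mathbf S$ be its set of windows. The set $\mathbf D=\Sigma^n\setminus(\mathbf S\cup\mathbf S^R)$ is balanced, has size $k^n-2L$, and contains all palindromes of length $n$.

At a palindromic vertex, reversal exchanges incoming and outgoing edges. Its out-degree in $\mathbf S\cup\mathbf S^R$ is therefore even. If $k$ is odd, it follows that $\mathbf D$ passes through every palindromic vertex. Now split $\mathbf D$ into closed walks. ∎

### 2.3 Insights into the upper bound

Call a function $f$ on strings *additive* if, for every $\alpha$,
$$f(\alpha)=\sum_{x\in\Sigma}f(\alpha x)=\sum_{x\in\Sigma}f(x\alpha).$$
Given a cover, let $\operatorname{occ}(\alpha)$ be the number of its positions at which $\alpha$ begins. This function is additive, and $\operatorname{occ}(\varepsilon)$ is the length of the cover. Cyclic covers and balance conditions of this kind are familiar from work on shortest superstrings [3, 9].

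We compare $\operatorname{occ}$ with a model in which each target is continued with period $N$. Let $g(\alpha)$ count the pairs $(t,z)$ such that

- $t$ is an admissible residue modulo $N$,
- $z:\mathbb Z\to\Sigma$ satisfies $z_{i+N}=z_i=z_{t-i}$ for all $i$, and
- $z_1\cdots z_{|\alpha|}=\alpha$.

Shifting $z$ by one position changes $t$ by two, so $g$ is additive. For even $N$, an odd $t$ fixes $k^{N/2}$ sequences and an even $t$ fixes $k^{N/2+1}$. For odd $N$, each $t$ fixes $k^{(N+1)/2}$. In all three cases,
$$g(\varepsilon)=Q_k(n).$$

We will see that $\operatorname{occ}(\alpha)\ge g(\alpha)$ whenever $\alpha$ has length $\lceil n/2\rceil$ and does not begin with a mirror. A constant fraction of all strings do begin with a mirror, so summing over all strings of this length loses too much. Additivity, however, lets us choose the side on which each string is extended. We use this choice to steer away from mirror prefixes.

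## 3 Extension trees

A string is *blocked* if it has a mirror as a prefix, and *free* otherwise. Let $h=\lceil n/2\rceil$.

> **Extension rule:** The root of the *extension tree* has label $\varepsilon$. A node with label $\alpha$, where $|\alpha|<h$, has one child for each $x\in\Sigma$. The child has label $\alpha x$ if $\alpha$ is free, and label $x\alpha$ if $\alpha$ is blocked.

**Example 1.** Let $k$ be odd and $h=3$. For $a\ne b$, the node $ab$ is free and has children $abc$. The node $aa$ is blocked and has children $caa$. The blocked leaves are $aba$ and $aaa$, each occurring once. The free string $abb$ labels two leaves, and $aab$ labels none.

**Lemma 4.** *If $f$ is additive, then $f(\varepsilon)$ is the sum of $f$ over the labels of the leaves, counted with multiplicity. A string of length $\ell$ labels at most $\ell+1$ nodes.*

*Proof.* The first statement follows by applying additivity at each internal node. For the second, suppose we know the label of a node and the number of left extensions on its root path. Then we know where in the label the growth started, and the extension rule recovers the whole path. ∎

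### 3.1 Blocked leaves

A mirror is *minimal* if none of its proper prefixes, or equivalently none of its proper suffixes, is a mirror. The next lemma shows that a string rarely stays blocked for long. Put $\kappa=3$ for even $k$, and $\kappa=6$ for odd $k$.

**Lemma 5.** *There are constants $c$ and $\lambda<\sqrt\kappa$ with the following property. For each minimal mirror $\pi$, at most $c\lambda^j$ strings $\beta$ of length $j$ are such that $\beta'\pi$ is blocked for every suffix $\beta'$ of $\beta$.*

*Proof.* After reversing, we must count the strings $\gamma$ such that, in $\pi\gamma$, a mirror ends at every position of $\gamma$.

Let $e=2$ in Case II and $e=1$ otherwise, so the shortest mirrors have length $e+1$. Call a position *idle* if a mirror of length $e+1$ ends there. The symbol at an idle position is determined by the preceding symbols.

*Cutting into blocks.* Remove the maximal run of idle positions at the end of $\gamma$. If part of $\gamma$ remains, let $\mu$ be the shortest mirror ending at its last position, and let $\ell=|\mu|$. Then $\mu$ is minimal, and $\ell$ is at least $4,5,3$ in Cases I, II, III respectively.

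The last $\lfloor\ell/2\rfloor$ symbols of $\mu$ lie in $\gamma$. Indeed, suppose only $r<\lfloor\ell/2\rfloor$ of them do. Deleting $r$ symbols from both ends of $\mu$ would leave a mirror that is a proper suffix of $\pi$.

Form a *block* from these $\lfloor\ell/2\rfloor$ symbols and the maximal run of $i\ge0$ idle positions of $\gamma$ just before them. Remove the block, and repeat until $\gamma$ is exhausted.

Position $e+1$ of $\mu$ is not idle, by minimality, and $e+1\le\lceil\ell/2\rceil$. Hence the *depth*
$$d=\lceil\ell/2\rceil-i-e$$
of the block is at least one. The block is determined by the preceding string together with $i$, $d$ and the parity of $\ell$. Its length is $2i+d+1$ in Cases I and II. In Case III its length is $2i+d+1$ or $2i+d$, according to the parity of $\ell$.

*Consecutive blocks.* Suppose a block with mirror $\mu$ has depth one. Then positions $e+2,\dots,\lceil\ell/2\rceil$ of $\mu$ are idle. Since $\mu$ is a palindrome, all of its positions $e+2,\dots,\ell-1$ are idle. So every suffix of $\mu$ of length at least $e+2$ is blocked: it either equals $\mu$ or begins with a mirror of length $e+1$.

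Suppose the next block to the right has depth $d'$. The last $d'+e$ symbols before that block form a proper prefix of its minimal mirror, so they form a free string. Therefore $d'\notin[2,\ell-e]$. In other words, $d'=1$ or $d'\ge d_0$, where $d_0=4$ for even $k$ and $d_0=3$ for odd $k$.

*Counting.* Give each symbol weight $\xi<1$. The possible blocks of depth $d$ have total weight at most $A\xi^d$, where
$$A=\frac{\xi}{1-\xi^2}\quad(k\text{ even}),\qquad A=\frac1{1-\xi}\quad(k\text{ odd}).$$
Group each block of depth at least two with the run of depth-one blocks just before it. If $A\xi<1$, the possible groups have total weight at most
$$w=\frac{A\xi^2}{1-\xi}+\frac{A\xi}{1-A\xi}\cdot\frac{A\xi^{d_0}}{1-\xi}.$$
The string $\gamma$ consists of groups, then depth-one blocks, then idle symbols. If also $w<1$, we obtain
$$\sum_\gamma\xi^{|\gamma|}\le\frac1{(1-w)(1-A\xi)(1-\xi)}.$$

Take $\xi=\kappa^{-1/2}$.

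- For even $k$, we have $A\xi=\frac12$ and $w=\frac{\xi+\xi^3}{2(1-\xi)}<0.92$.
- For odd $k$, we have $A\xi<0.7$ and $w=\frac{\xi^2}{1-2\xi}<0.91$.

By continuity, the sum is bounded independently of $\pi$ for some slightly larger $\xi$. Let $\lambda$ be the reciprocal of that value. ∎

Let $p(\alpha)$ and $s(\alpha)$ be the numbers of prefixes and suffixes of $\alpha$ that are mirrors.

**Lemma 6.** *The sum of $(p(\alpha)+s(\alpha)+2)^2$ over the blocked leaves $\alpha$ of the extension tree is $O(\mathcal E_k(n))$.*

*Proof.* Consider the last free node on the path to a blocked leaf. Appending one symbol makes it blocked, so the next label is a minimal mirror $\pi$. All later extensions are on the left. The leaf therefore has label $\alpha=\beta\pi$, with $\beta$ as in Lemma 5.

Let $j=|\beta|$. There are at most $k^{(h-j+1)/2}$ palindromes of length $h-j$. By Lemmas 4 and 5, at most $(h+1)k^{(h-j+1)/2}c\lambda^j$ blocked leaves have this value of $j$.

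Every mirror suffix of $\alpha$ has length at least $|\pi|$, so $s(\alpha)\le j+1$. If $j=0$ then $p(\alpha)=1$. If $j\ge1$, then $\alpha$ has no mirror prefix of length at least $2j+2$. Otherwise, deleting $j$ symbols from both ends of that prefix would leave a mirror that is a proper prefix of $\pi$. Thus $p(\alpha)\le2j+1$ in either case.

The required sum is at most
$$c(h+1)\sum_{j=0}^{h}(3j+4)^2\lambda^jk^{(h-j+1)/2}.$$
If $k>\kappa$, then $\lambda<\sqrt k$ and this is $O(nk^{n/4})$. Otherwise $k\in\{2,3,5\}$. Then both $\lambda$ and $\sqrt k$ are less than $\sqrt\kappa$, and the sum is $O(\kappa^{n/4})$. ∎

## 4 Longest orientable sequences

> **Theorem 7.** *For every fixed $k\ge2$,*
> $$\tfrac12\left(k^n-Q_k(n)\right)-O(nk^{n/4})\;\le\;M_k(n)\;\le\;\tfrac12\left(k^n-Q_k(n)\right)+O(\mathcal E_k(n)).$$

*Proof.* We use two claims, which are proved in Sections 4.1 and 4.2.

**Claim 8.** *Fix a cover, and let $\alpha\in\Sigma^h$. Then*
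$$\operatorname{occ}(\alpha)\ge g(\alpha)-(p(\alpha)+s(\alpha)+2)^2.$$
*If $\alpha$ is free, then $\operatorname{occ}(\alpha)\ge g(\alpha)$.*

**Claim 9.** *There is an orientable sequence of length at least $\frac12(k^n-Q_k(n))-O(nk^{n/4})$.*

Sum Claim 8 over the leaves of the extension tree. Lemmas 4 and 6 show that every cover has length
$$\operatorname{occ}(\varepsilon)\ \ge\ g(\varepsilon)-O(\mathcal E_k(n))\ =\ Q_k(n)-O(\mathcal E_k(n)).\tag{1}$$
Lemma 3 now gives the upper bound, and Claim 9 is the lower bound. ∎

### 4.1 Proof of Claim 8

The admissible integers $t\in[3,n+1]$ represent each admissible residue modulo $N$ exactly once. For such a $t$, let
$$I_t=\{i\in\mathbb Z:|2i-t|\le n-1\}.$$
This interval contains $[1,h]$ and is reversed by the reflection $t$. Its size is the length of a target, and is $N$ or $N+1$.

A *placement* is a pair $(t,\tau)$, where $\tau$ is a target written on the positions $I_t$ that agrees with $\alpha$ on $[1,h]$. A palindrome on $I_t$ extends uniquely to a sequence of period $N$, and this sequence is fixed by the reflection $t$. Hence there are exactly $g(\alpha)$ placements.

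Choose one occurrence of each target in the cover. Each placement then points to an occurrence of $\alpha$. Say that two placements $(t,\tau)$ and $(t',\tau')$ form a *conflict* if $t<t'$ and they agree on $I_t\cap I_{t'}$. Distinct placements that point to the same occurrence form a conflict. Therefore
$$\operatorname{occ}(\alpha)\ge g(\alpha)-(\text{number of conflicts}).\tag{2}$$

Consider a conflict, and let $y$ be the string on $I_t\cup I_{t'}$ formed by its two targets. Each orbit of the group generated by the reflections $t$ and $t'$ meets the real interval $[t/2,t'/2]$ exactly once. So there is a unique sequence $z:\mathbb Z\to\Sigma$ that is fixed by both reflections and agrees with $y$ on the integers of this interval.

In fact, $z$ agrees with $y$ on all of $I_t\cup I_{t'}$. A position $i<t/2$ of the union lies in $I_t$, so $y_i=y_{t-i}$. Moreover, $t-i$ is strictly closer than $i$ to the midpoint $(t+t')/4$. The same holds for positions $i>t'/2$, using the reflection $t'$. Induction on the distance to the midpoint proves the assertion.

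Call a reflection $r$ *compatible* if $\alpha_i=\alpha_{r-i}$ whenever both indices lie in $[1,h]$. We have shown two things.

**(a)** Each pair $t<t'$ gives at most one conflict. This is because the integers in $[t/2,t'/2]$ lie in $[1,h]$, so $\alpha$ determines $z$.

**(b)** If $t<t'$ gives a conflict, then $t+j(t'-t)$ is compatible for every integer $j$. This is because all these reflections fix $z$.

An admissible $t\in[3,h+1]$ is compatible exactly when the prefix of $\alpha$ of length $t-1$ is a mirror. An admissible $t\in[h+2,n+1]$ is compatible exactly when the suffix of length $2h+1-t$ is a mirror or has length at most one. So at most $p(\alpha)+s(\alpha)+2$ admissible values in $[3,n+1]$ are compatible. With (a), (b) and (2), this proves the first statement.

Now let $\alpha$ be free, and suppose there is a conflict. Then $h+2\le t<t'\le n+1$, so
$$t'-t\le n-h-1\le h-1.$$
The progression in (b) therefore meets the $h-1$ consecutive integers $[3,h+1]$. All of its terms are admissible. Hence $\alpha$ has a mirror prefix, a contradiction. So there are no conflicts, and (2) gives the second statement. ∎

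### 4.2 Proof of Claim 9

#### 4.2.1 Case III, and Case II with $k\ge4$

Here $N=n-1$. For odd $k$ the lower bound is essentially due to Mitchell and Wild [15], who work with difference sequences. We give a direct argument that extends to Case II.

Let $\mathbf H$ be the set of edges whose first and last symbols differ. If two vertices $u,v$ differ in every position, then the string $uv$ spells a walk in $\mathbf H$. Since $k\ge3$, for any two vertices there is a third that differs from both in every position. So $\mathbf H$ connects all vertices.

Let $\mathbf D_0$ be the set of windows of the sequences of period $N$ that are fixed by an admissible reflection. This set is balanced, closed under reversal, and disjoint from $\mathbf H$. It contains all palindromes of length $n$, and at most one of its edges leaves any vertex. Also $|\mathbf D_0|\le g(\varepsilon)=Q_k(n)$.

In Case III, exactly one edge of $\mathbf D_0$ leaves each palindromic vertex, and $k-1$ is even. Lemma 2 applies to $\Sigma^n\setminus\mathbf D_0$ and gives
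$$M_k(n)\ge\tfrac12\left(k^n-|\mathbf D_0|\right)\ge\tfrac12\left(k^n-Q_k(n)\right).\tag{3}$$

In Case II, we must correct the parity on the set $X$ of palindromic vertices visited by $\mathbf D_0$. For $v\in X$, the periodic extension of $v$ is fixed by the odd reflection $N+1$ and by an even reflection. It therefore has an odd period dividing $N$, and so it has period $N/2$. Thus $v$ is the square of a palindrome, and $|X|\le k^{\lceil N/4\rceil}$. Note also that $\bar v\in X$.

Let $\mathbf F$ be the set of windows of the cyclic strings $v\bar v$ for $v\in X$. Its edges have the form $x\beta\bar x$, so at most one enters or leaves each vertex. The set $\mathbf F$ is balanced, closed under reversal, and disjoint from $\mathbf D_0$. Its size is $O(nk^{n/4})$.

The palindromic vertices visited by $\mathbf F$ are exactly those of $X$. To see this, let $z$ be the periodic extension of $v\bar v$, and suppose $z_{j+1}\cdots z_{j+N}$ is a palindrome. Since $z_{i+N}=\bar z_i$, both reflections $N+1$ and $N+1+2j$ fix $z$. The least period $r$ of $z$ then divides $2j$ and $2N$, but not $N$. Hence $j\equiv0$ or $j\equiv N\pmod r$, and the vertex is $v$ or $\bar v$.

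So every palindromic vertex has even out-degree in $\mathbf E=\Sigma^n\setminus(\mathbf D_0\cup\mathbf F)$. It remains to check connectivity.

In an edge $x\beta\bar x\in\mathbf F$, the symbol $N/2$ places after the first is $x$ or $\bar x$, and it lies in $\beta$. Choose $y\notin\{x,\bar x\}$. Then $\bar y\beta y\notin\mathbf F$, so the three edges
$$x\beta y,\qquad \bar y\beta y,\qquad \bar y\beta\bar x$$
lie in $\mathbf H\setminus\mathbf F$. They connect the two ends of $x\beta\bar x$. Thus $\mathbf H\setminus\mathbf F\subseteq\mathbf E$ still connects all vertices, and Lemma 2 proves the claim in this case.

**Remark 10.** The error term in the main result cannot be lowered for odd $k\ge7$. Let $n$ be odd. A symmetric sequence of period $N/2$ is counted at least twice by $g(\varepsilon)$. There are $\Omega(nk^{n/4})$ such sequences. Indeed, almost all palindromes of length $N/2$ have $N/2$ distinct rotations, and at most two of these rotations are palindromes. So (3) gives $M_k(n)\ge\frac12(k^n-Q_k(n))+\Omega(nk^{n/4})$.

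#### 4.2.2 Case I

Let $n=2m\ge8$. At most $mk^m+mk^{m+1}$ strings of length $n$ are symmetric. The sequence of Theorem 1 therefore satisfies
$$|U|\ge\tfrac12\left(k^n-mk^m-mk^{m+1}\right).\tag{4}$$
We recover the last term by joining short cycles to $U$.

For $x,y\in\Sigma$ and $\beta\in\Sigma^{m-1}$, let
$$\omega(x,\beta,y)=x\beta y\beta^R,$$
with positions numbered $0,\dots,n-1$ modulo $n$. These are exactly the strings fixed by the reflection $0$. Let $\omega'(x,\beta,y)$ be obtained by barring the symbol at position $1$. Call $\beta$ *bad* if, for some $x$ and $y$, one of these two strings is fixed by a reflection $t\not\equiv0$. Otherwise $\beta$ is *good*.

*Few strings are bad.* Fix $t\not\equiv0$ and put $d=\gcd(t,n)$. The equations $z_i=z_{t-i}$ and $z_i=z_{-i}$ together leave at most $d/2+1$ free symbols. Dropping the single equation $z_1=z_{-1}$ frees at most one more. We have $d\le n/3$ unless $t\equiv m$. So the number of bad strings is at most
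$$k^{n/4+2}+nk^{n/6+2}=O(k^{n/4}).$$

If $\beta$ is good, then each $\omega'(x,\beta,y)$ is asymmetric. Also, each $\omega(x,\beta,y)$ has $n$ distinct rotations, since a smaller period would give a second reflection.

*The new cycles.* Select the triples $(x,\beta,y)$ with $\beta$ good, $\beta<\beta^R$, $x<\bar x$ and $y<\bar y$. There are $k^{m+1}/8-O(k^{n/4})$ of them. For each, form the cyclic string
$$C(x,\beta,y)=x\,\beta\,y\,\beta^R\,\bar x\,\beta\,\bar y\,\beta^R$$
of length $2n$, again numbered from $0$. Its window at position $i$ is the rotation by $i$ of
$$\omega(\bar x,\beta,y),\quad\omega(\bar x,\beta,\bar y),\quad\omega(x,\beta,\bar y),\quad\omega(x,\beta,y)$$
for $i$ in $(0,m]$, $(m,2m]$, $(2m,3m]$, $(3m,4m]$ respectively. The reversal of the rotation by $i$ is the rotation by $1-i$. So in each of these four necklace classes, $C$ uses exactly one string from each reversal pair.

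All the classes involved are distinct. Indeed, for good $\beta$, the only other rotation of $\omega(x,\beta,y)$ that is fixed by the reflection $0$ is $\omega(y,\beta^R,x)$, and we required $\beta<\beta^R$. These classes are symmetric, so $U$ does not use them. Consequently the windows of $U$ and of all the new cycles, together with their reversals, are distinct. This remains true if any new cycle is reversed.

*Joining.* The *anchor* of a selected triple is the rotation $\gamma$ of $\omega'(\bar x,\beta,y)$ that starts at position $2$. Its first $n-1$ symbols form a vertex of $C$. Since $\gamma$ is asymmetric, exactly one of $\gamma,\gamma^R$ is an edge of $U$.

- If $\gamma$ is an edge of $U$, join $C$ at its initial vertex.
- If $\gamma^R$ is an edge of $U$, join $C^R$ at its final vertex.

This adds $2n\left(k^{m+1}/8-O(k^{n/4})\right)=\frac12mk^{m+1}-O(nk^{n/4})$ symbols. With (4), the claim follows in Case I.

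#### 4.2.3 Case II with $k=2$

We use Lempel's lift [10], which was applied to orientable sequences in [13]. Let $n\ge9$, and let $U'$ be the sequence of even order $N=n-1$ from Section 4.2.2. Define
$$\Delta(a_1\cdots a_n)=(a_1\oplus a_2)\cdots(a_{n-1}\oplus a_n).$$
Let $\mathbf S$ be the preimage under $\Delta$ of the length-$N$ substrings of $U'$. The map $\Delta$ is two-to-one and commutes with reversal. Hence $\mathbf S\cap\mathbf S^R=\emptyset$ and
$$|\mathbf S|=2|U'|\ge\tfrac12\left(2^n-Q_2(n)\right)-O(n2^{n/4}).$$

If $U'$ has an odd number of ones, its partial sums modulo two form a single cycle with window set $\mathbf S$.

Otherwise they form two complementary cycles $V$ and $\bar V$ whose windows partition $\mathbf S$. Now $U'$ contains every rotation of the asymmetric bracelet $0^{N-4}1011$, which has three ones. The partial sums of this bracelet form a closed walk $Y$ of length $2N$ in $\mathbf S$, and its edge set is closed under complement. So $Y$ has edges from both $V$ and $\bar V$, and some vertex of $Y$ lies on both cycles. Joining them there completes the proof of Claim 9. ∎

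### 4.3 Algorithmic details and analysis

**Theorem 11.** *A binary orientable sequence of length $M_2(n)-O(3^{n/4})$ can be generated in $O(1)$-amortized time per bit using $O(n^2)$ space.*

*Proof.* By Theorem 7, the sequences of Section 4.2 are long enough. Their length is $\Theta(2^n)$, so it suffices to generate them in $O(2^n)$ total time.

Let $n$ be even. Generate $U$ by Theorem 1, keeping the current window in a circular buffer. We must recognize the windows that are anchors or reversed anchors.

The first $n-3$ bits of an anchor form a palindrome. Test this property pair by pair, stopping at the first mismatch. The windows of $U$ are distinct, so at most $2^{n-j}$ of them pass $j$ comparisons. The total cost is therefore $O(2^n)$. The same holds for the test on reversed windows.

Only $O(2^{n/2})$ windows pass a whole test. For each of them, in $O(n^2)$ time, we read off the triple, check whether it is selected and has this anchor, and if so output its $2n$ additional bits at the joining vertex. The total time remains $O(2^n)$.

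Let $n$ be odd. One run of the generator for $U'$ finds the parity of its number of ones. If this is odd, two more runs output the partial sums.

Otherwise, build the Aho–Corasick automaton [1] for the vertices of $Y$. It has size $O(n^2)$ and detects these vertices in constant time per bit. One pass over $V$ finds a vertex $v$ of $Y$ such that both $v$ and $\bar v$ occur in $V$. Then $v$ lies on both $V$ and $\bar V$. Each of these two cycles can now be output from an occurrence of $v$ using two runs of the generator. ∎

## 5 Applications

### 5.1 Acyclic orientable sequences

An *acyclic* orientable sequence is a finite string whose length-$n$ substrings and their reversals are all distinct [4, 12].

**Theorem 12.** *The maximum length of an acyclic orientable sequence is $\frac12(k^n-Q_k(n))+O(\mathcal E_k(n))$.*

*Proof.* Cutting a cyclic sequence gives the lower bound.

Conversely, an acyclic sequence of length $L$ is a walk with $L-n+1$ edges, say from $u$ to $v$. Define $\mathbf D$ as in Lemma 3. Add to it a walk of $n-1$ edges from $u$ to $v$, and another from $v^R$ to $u^R$. The resulting multiset of edges is balanced. It visits $u$ and $v$, and the parity argument of Lemma 3 applies at all other palindromic vertices. It therefore yields a cover of length $k^n-2L+O(n)$. Now apply (1). ∎

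### 5.2 Exact values for orders five and six

**Theorem 13.** *For every odd $k\ge3$,*
$$M_k(5)=\tfrac12\left(k^5-2k^3-k^2+2k\right)\qquad\text{and}\qquad M_k(6)=\tfrac12\left(k^6-5k^3+2k^2+2k\right).$$

*Proof.* Here $h=3$. By Example 1, the blocked leaves are $aaa$ and $aba$ with $a\ne b$. We bound $g-\operatorname{occ}$ at these leaves using Section 4.1.

For $aaa$, the sequence $z$ of any conflict is constant. So only the $N$ constant placements take part in conflicts, and $g-\operatorname{occ}\le N-1$.

For $aba$, the compatible reflections in $[3,n+1]$ are $4$ and $6$, together with $7$ when $n=6$. By (b), the pair $(6,7)$ gives no conflict. So $g-\operatorname{occ}$ is at most $1$ for $n=5$, and at most $2$ for $n=6$.

By Lemma 4, every cover has length at least
$$2k^3+2k^2-3k-k(k-1)\quad(n=5),\qquad 5k^3-4k-2k(k-1)\quad(n=6).$$
Lemma 3 gives the two upper bounds.

For $n=5$, the count $g(\varepsilon)$ includes each constant sequence four times, each sequence of least period two twice, and every other symmetric sequence once. So $|\mathbf D_0|$ equals the first bound above, and (3) is optimal.

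For $n=6$, the same count gives $|\mathbf D_0|=5k^3-4k$. For each pair $\{a,b\}$ of distinct symbols, replace the four cycles
$$aaaab,\quad bbbba,\quad ababa,\quad babab$$
of $\mathbf D_0$ by the four cycles
$$aaaabbbb,\quad aab,\quad abb,\quad ab.$$
Both families are closed under reversal. Both contain exactly the targets
$$aabaa,\ bbabb,\ ababa,\ babab,\ baaaab,\ abbbba,\ abaaba,\ babbab,$$
once each. The new edges are distinct, and those that are not palindromes lie in $\mathbf H$. We obtain a balanced set $\mathbf D_1$ with four fewer edges per pair. Its size is therefore the second bound above.

It remains to check that the complement of $\mathbf D_1$ is connected. Up to exchanging $a$ and $b$, each edge of $\mathbf D_1\cap\mathbf H$ has the form $a\beta b$, where $\beta$ is a non-palindrome over $\{a,b\}$ containing both symbols. Take a third symbol $c$. The edges $a\beta c$, $c\beta c$ and $c\beta b$ are not new, since they contain three symbols. The first and last lie in $\mathbf H$. The middle one is not in $\mathbf D_0$, since $c\beta$ is asymmetric. So all three avoid $\mathbf D_1$, and they connect the ends of $a\beta b$. Lemma 2 now applies to $\Sigma^6\setminus\mathbf D_1$. ∎

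### 5.3 DNA sequences

Let $k\ge4$ be even, and let $\alpha^*=\bar\alpha^R$ be the *reverse complement* of $\alpha$. The DNA alphabet is the case $k=4$. Call a cyclic sequence *reverse-complement-free* if its windows and their reverse complements are all distinct.

D'Addario, Kriege and Rahmann [5] studied the longest DNA strings with uniqueness properties of this kind. They solved the odd orders, and identified the strings with $\alpha=\alpha^*$ as the obstacle for even orders. The new part of the next theorem is the upper bound. The cycles removed for the lower bound were used by Orenstein and Shamir [16] in the related covering problem.

**Theorem 14.** *For fixed even $k\ge4$ and even $n$, the maximum length of a reverse-complement-free sequence of order $n$ is*
$$\tfrac12k^n-\tfrac n4k^{n/2}+O(nk^{n/4}).$$

*Proof.* Work in Case I, with $\alpha^*$ in place of $\alpha^R$. A palindrome is now a string with $\alpha=\alpha^*$. An odd reflection $t$ fixes $z$ if $z_{t-i}=\bar z_i$ for all $i$, and compatibility is changed in the same way.

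The proofs of Lemmas 3–6 are unchanged. They use only that one half of a mirror determines the other, that trimming both ends preserves palindromes, and that the reflection of a palindrome is a palindrome. In Section 4.1, the sequence $z$ attached to a conflict still exists, because a group generated by two odd reflections acts freely on $\mathbb Z$. So Claim 8 and (1) hold with $g(\varepsilon)=\frac n2k^{n/2}$. This gives the upper bound.

For the lower bound, let $\mathbf D$ consist of the rotations of the strings $\alpha\in\Sigma^n$ with $\alpha=\alpha^*$. This set is balanced, closed under reverse complement, and has size at most $\frac n2k^{n/2}$. Each of its strings has as many copies of $x$ as of $\bar x$, for every $x$. Hence at most one edge of $\mathbf D$ enters or leaves any vertex.

For each $\beta\in\Sigma^{n-2}$, the edges $x\beta y$ form a complete bipartite graph on the choices of $x$ and $y$. Removing $\mathbf D$ deletes at most a matching from this graph, which leaves it connected. So the ends of each deleted edge remain connected, and $\Sigma^n\setminus\mathbf D$ is connected.

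No vertex equals its reverse complement, since $n-1$ is odd. The proof of Lemma 2 therefore gives a sequence of length $\frac12(k^n-|\mathbf D|)$. ∎

## References

[1] A. V. Aho and M. J. Corasick. Efficient string matching: an aid to bibliographic search. *Commun. ACM* 18 (1975), 333–340.

[2] A. Alhakim, C. J. Mitchell, J. Szmidt and P. R. Wild. Orientable sequences over non-binary alphabets. *Cryptogr. Commun.* 16 (2024), 1309–1326.

[3] A. Blum, T. Jiang, M. Li, J. Tromp and M. Yannakakis. Linear approximation of shortest superstrings. *J. ACM* 41 (1994), 630–647.

[4] J. Burns and C. J. Mitchell. Coding schemes for two-dimensional position sensing. In *Cryptography and Coding III*, Oxford University Press, 1993.

[5] M. D'Addario, N. Kriege and S. Rahmann. Designing $q$-unique DNA sequences with integer linear programs and Euler tours in de Bruijn graphs. In *German Conference on Bioinformatics 2012*, OASIcs 26, 82–92.

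[6] Z.-D. Dai, K. M. Martin, M. J. B. Robshaw and P. R. Wild. Orientable sequences. In *Cryptography and Coding III*, Oxford University Press, 1993.

[7] D. Gabrić and J. Sawada. Construction of orientable sequences in $O(1)$-amortized time per bit. arXiv:2401.14341.

[8] D. Gabrić and J. Sawada. Constructing $k$-ary orientable sequences with asymptotically optimal length. *Des. Codes Cryptogr.* 93 (2025). arXiv:2407.07029.

[9] A. Golovnev, A. S. Kulikov, A. Logunov, I. Mihajlin and M. Nikolaev. Collapsing superstring conjecture. In *APPROX/RANDOM 2019*.

[10] A. Lempel. On a homomorphism of the de Bruijn graph and its applications to the design of feedback shift registers. *IEEE Trans. Comput.* C-19 (1970), 1204–1209.

[11] P. Medvedev, K. Georgiou, G. Myers and M. Brudno. Computability of models for sequence assembly. In *WABI 2007*.

[12] C. J. Mitchell. Searching for binary orientable sequences. arXiv:2610.33601.

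[13] C. J. Mitchell and P. R. Wild. Constructing orientable sequences. *IEEE Trans. Inform. Theory* 68 (2022), 4782–4789.

[14] C. J. Mitchell and P. R. Wild. New orientable sequences. arXiv:2507.02526.

[15] C. J. Mitchell and P. R. Wild. Constructing orientable and negative orientable sequences with asymptotically optimal period. arXiv:2603.18646.

[16] Y. Orenstein and R. Shamir. Design of shortest double-stranded DNA sequences covering all $k$-mers with applications to protein-binding microarrays and synthetic enhancers. *Bioinformatics* 29 (2013), i71–i79.

[17] J. Sawada, J. Sears, A. Trautrim and A. Williams. Concatenation trees: A framework for efficient universal cycle and de Bruijn sequence constructions. arXiv:2308.12405.
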